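\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\setlist[enumerate]{label=\arabic*),ref=\arabic*)}

\title{Hilbert series of $S_n$-quasi-invariant polynomials in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

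\begin{document}
\maketitle

\begin{abstract}
We determine the Hilbert series of the $m$-quasi-invariant polynomials of $S_4$ for all $m$ in every characteristic $p>3$. For arbitrary $n$ and $p>n$, we determine the Hilbert series for $S_n$ whenever the balanced base $p$ digits of $m$ are less than $p/(n-1)$ in absolute value. In both cases the answer is a product of explicit operators read off from the digits of $m$. It comes from a factorization of vector-valued quasi-invariants into Frobenius-type functors, which also yields their free resolutions.
\end{abstract}

\section{Introduction}

Let $\kk$ be a field, and let $W=S_n$, $n\geq3$, permute the variables of $\kk[x_1,\dots,x_n]$. Let $\Sigma\subset W$ be the set of transpositions, and for $s=(i\,j)$ with $i<j$ put $\alpha_s=x_i-x_j$.

\begin{definition}
Fix an integer $m\geq0$. The ring $Q_m(n,\kk)$ of \textbf{$m$-quasi-invariants} consists of the polynomials $P\in\kk[x_1,\dots,x_n]$ satisfying $P\equiv sP\pmod{\alpha_s^{2m+1}}$ for every $s\in\Sigma$.
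\end{definition}

The characteristic of $\kk$ will always be $0$ or a prime $p>n$, so the irreducible representations of $W$ are indexed by partitions of $n$. Write $\HH$ for the Hilbert series of a graded vector space. Since $Q_m(n,\kk)$ is finitely generated over the symmetric polynomials, each irreducible $\tau$ determines a polynomial $N_{m,\tau}(t)$ with
\[
\HH\big(\Hom_W(\tau,Q_m(n,\kk))\big)=\frac{N_{m,\tau}(t)}{\prod_{i=1}^n(1-t^i)},\qquad
\HH(Q_m(n,\kk))=\frac{\sum_\tau\dim\tau\cdot N_{m,\tau}(t)}{\prod_{i=1}^n(1-t^i)}.
\]
These polynomials depend on $\kk$ only through its characteristic, and our aim is to compute them.

Quasi-invariants arose in the work of Chalykh and Veselov on Calogero--Moser systems \cite{cv}. In characteristic $0$ they form a free module over the symmetric polynomials \cite{eg}, and by \cite{fv03}
\[
N_{m,\tau}=t^{mc(\tau)}R_\tau .
\]
Here $R_\tau=N_{0,\tau}$ is the fake degree of $\tau$, and $c(\tau)$ is the integer by which $\sum_{s\in\Sigma}(1-s)$ acts on $\tau$ in characteristic $0$. Ren and Xu \cite{rx} showed that this formula can fail in characteristic $p$. The series in characteristic $p$ has since been found for $S_3$ and for the dihedral groups \cite{wang,wangyee,wangdihedral}. These groups have rank two. There the quasi-invariants remain free, and each two-dimensional representation contributes one unknown degree. For irreducible groups of higher rank we know of no earlier formula in the cases where the series changes. In this paper we solve the problem completely for $S_4$, and we solve it for every $S_n$ on an infinite set of $m$ defined by a digit condition.

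We use the following notation. Put $\ell=n-1$. Let $1,\eps,\h$ be the trivial, sign and reflection representations, and let $\Lambda^i=\Lambda^i\h$ for $0\leq i\leq\ell$. The $\Lambda^i$ correspond to the hook partitions. We have $c(\Lambda^i)=in$, and $R_{\Lambda^i}$ is the $i$-th elementary symmetric function of $t,t^2,\dots,t^\ell$. Let $\mathcal R$ be the ring of Laurent polynomials in $t$ over the representation ring of $W$, and let $\rho:\mathcal R\to\Z[t^{\pm1}]$ be the $\Z[t^{\pm1}]$-linear map $\tau\mapsto R_\tau$. Every integer has a \emph{balanced expansion}
\[
m=a_0+a_1p+\dots+a_rp^r,\qquad |a_i|<p/2,
\]
and the word \emph{digit} always refers to this expansion.

Let first $n=4$, and let $U$ be the two-dimensional irreducible representation. Then
\[
R_1=1,\quad R_\h=t+t^2+t^3,\quad R_U=t^2+t^4,\quad R_{\eps\h}=t^3+t^4+t^5,\quad R_\eps=t^6 .
\]
For $0\leq a<p/2$ define elements of $\mathcal R$ by
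\[
A_a=\begin{cases}t^p-t^{4a}\h+t^{8a-p}\eps\h-t^{12a-2p}\eps&4a>p\\0&4a<p,\end{cases}\qquad
B_a=\begin{cases}t^{2p}-t^{6a}U+t^{12a-2p}\eps&3a>p\\0&3a<p.\end{cases}
\]
Let $\mu_a:\mathcal R\to\mathcal R$ be the additive map with $\mu_a(t^dx)=t^{pd}\mu_a(x)$ and
\begin{equation}\label{eq:mu}
\begin{gathered}
\mu_a(1)=1,\qquad\mu_a(U)=t^{6a}U+B_a,\qquad\mu_a(\eps)=t^{12a}\eps,\\
\mu_a(\h)=t^{4a}\h+A_a+B_a,\qquad\mu_a(\eps\h)=t^{8a}\eps\h+t^pB_a .
\end{gathered}
\end{equation}
For negative digits put $\mu_{-a}(x)=t^{-12a}\eps\,\mu_a(\eps x)$.

\begin{theorem}\label{thm:four}
Let $n=4$ and $p>3$. For every $m\geq0$, with digits $a_0,\dots,a_r$, and every irreducible $\tau$,
\[
N_{m,\tau}=\rho\big(\mu_{a_0}\mu_{a_1}\cdots\mu_{a_r}(\tau)\big).
\]
\end{theorem}

For example, if $p=7$ and $m=2$, the numerator of $\HH(Q_2(4,\kk))$ is
\[
1+3t^7+3t^{12}+3t^{13}+5t^{14}-t^{16}+3t^{19}+3t^{20}+3t^{21}+t^{30}.
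\]
The negative coefficient shows that the freeness conjectured in \cite{rx} fails, so the rank two method cannot work here.

Now let $n$ be arbitrary, and suppose that all digits of $m$ satisfy $\ell|a_i|<p$. Call a digit $a$ \emph{small} if $n|a|<p$ and \emph{large} otherwise. Say that $a_{i+1}$ is \emph{linked} to $a_i$ if $a_i$ is large and $na_{i+1}=-\operatorname{sgn}(a_i)(p+1)$. The links divide the digits into maximal consecutive strings, which we call \emph{blocks}. Unless $p\equiv-1\pmod n$, every block is a single digit. We identify a block with its value $b=a_j+a_{j+1}p+\cdots$, and we write $q$ for $p$ raised to its length.

Let $\mathcal B$ be the free $\Z[t^{\pm1}]$-module on symbols $[i,k]$ with $0\leq i\leq\ell$ and $0\leq k\leq\ell-2$. Define linear maps by $\omega[i,k]=[\ell-i,k]$ and $\rho[i,k]=(-1)^kR_{\Lambda^i}$. To a block $b$ we attach the additive map $\beta_b:\mathcal B\to\mathcal B$ with $\beta_b(t^dx)=t^{qd}\beta_b(x)$ given as follows.
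\begin{enumerate}
\item If $b$ is a small digit, then $\beta_b[i,k]=t^{inb}[i,k]$.
\item If the lowest digit $a$ of $b$ is large and positive, let $u=na-p$ and let $\eta$ be the sign of the highest digit of $b$. Then $\beta_b[i,k]=t^{\eta qi}(Z_{i,k}+Z_{i+1,k})$, where
\begin{equation}\label{eq:Z}
Z_{j,k}=\begin{cases}\sum_{e=j}^{\ell}t^{eu}\,[e,\,k+e-j]&k\leq j-2\\[2pt]
\sum_{e=0}^{j-1}t^{eu}\,[e,\,k+e-j+1]&k\geq j-1.\end{cases}
\end{equation}
\item If the lowest digit of $b$ is large and negative, then $\beta_b=t^{n\ell b}\,\omega\beta_{-b}\,\omega$.
\end{enumerate}

\begin{theorem}\label{thm:n}
Let $p>n$, and let $m\geq0$ have digits satisfying $(n-1)|a_i|<p$. Let $b_0,\dots,b_r$ be its blocks, from lowest to highest. If $\tau$ is not a hook then $N_{m,\tau}=t^{mc(\tau)}R_\tau$, while
\[
N_{m,\Lambda^i}=\rho\big(\beta_{b_0}\beta_{b_1}\cdots\beta_{b_r}[i,0]\big).
\]
\end{theorem}

When no digit is large and negative, the product collapses.

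\begin{corollary}\label{cor:closed}
In the setting of Theorem \ref{thm:n}, suppose that $m$ has a large digit and that all its large digits are positive. Let $a_j$ be the highest one, and put $v=n(a_0+\dots+a_jp^j)-p^{j+1}$. Then
\[
\HH(Q_m(n,\kk))=\HH(Q_m(n,\C))+(n-1)\,t^{nm-v}\,\frac{\prod_{i=1}^{n-1}(1-t^{v+i})}{\prod_{i=1}^n(1-t^i)}.
\]
In particular, this holds with $v=nm-p$ whenever $(n-1)m<p<nm$.
\end{corollary}

For $n\geq5$ we do not treat digits with $(n-1)|a_i|>p$, and the general problem remains open there.

In Section \ref{sec:gen}, we replace $Q_m(n,\kk)$ by reflexive modules $E_m(\tau)$ over a polynomial ring. In Section \ref{sec:frob}, we construct a functor for each digit and show that $E_m(\tau)$ is obtained by composing these functors. In Section \ref{sec:digit}, we study $E_a(\tau)$ for a single digit $a$. We prove Theorem \ref{thm:four} in Section \ref{sec:four}, and Theorem \ref{thm:n} and its corollary in Section \ref{sec:n}.

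\section{Generalities on vector-valued quasi-invariants}\label{sec:gen}

From now on $\kk=\mathbb F_p$ with $p>n$. Let $S=\kk[x_1,\dots,x_n]/(x_1+\dots+x_n)$, let $\m$ be its graded maximal ideal, and let $X=\operatorname{Spec}S\setminus\{\m\}$. Put $\delta=\prod_s\alpha_s$, and let $\OO_s$ be the localization of $S$ at the prime $(\alpha_s)$.

A \emph{module} is a finitely generated graded $S$-module with a compatible action of $W$. Maps of modules are equivariant of degree $0$. We write $M[d]$ for $M$ with its degrees raised by $d$, and $\tau[d]$ for $S\otimes\tau$ generated in degree $d$. Since $p\nmid|W|$, every module $M$ has a minimal free resolution by sums of modules $\tau[d]$. Let $[M]\in\mathcal R$ be the alternating sum of the corresponding terms $t^d\tau$. This class is additive in exact sequences, and
\begin{equation}\label{eq:rho}
\HH(M^W)=\rho[M]\Big/\prod_{i=2}^n(1-t^i).
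\end{equation}

A reflexive module $M$ equals $\Gamma(X,M)$ and has projective dimension at most $\ell-2$. Let $\deg M$ be the degree of a generator of $\det M$, the reflexive hull of its top exterior power. An injection of reflexive modules of equal rank and degree has constant determinant. It is therefore an isomorphism in codimension one, and hence an isomorphism. We call this the \emph{degree criterion}.

The following modules are, for $m\geq0$, the vector-valued quasi-invariants of Berest and Chalykh \cite{bc}. In particular $E_m(\h)$ is the module of derivations of the braid multiarrangement with multiplicity $2m$; see \cite{aefy}.

\begin{definition}
Let $\tau_s^\pm\subset\tau$ be the eigenspaces of $s\in\Sigma$. For $m\in\Z$, put
\[
E_m(\tau)=\big\{v\in S[\delta^{-1}]\otimes\tau\ :\ v\in\OO_s\tau_s^+\oplus\alpha_s^{2m}\OO_s\tau_s^-\text{ for all }s\in\Sigma\big\}.
\]
\end{definition}

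\begin{lemma}\label{lem:basic}
Let $\tau$ be irreducible.
\begin{enumerate}
\item $E_m(\tau)$ is reflexive of degree $mc(\tau)\dim\tau$.
\item $E_{-m}(\tau)\cong E_m(\tau)^*$, and $E_{-m}(\tau)\cong\eps\otimes E_m(\eps\tau)[-n\ell m]$.
\item $E_m(\Lambda^i)$ is the reflexive hull of $\Lambda^iE_m(\h)$.
\item If $m\geq0$, then $N_{m,\tau}=\rho[E_m(\tau)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module is defined by conditions at primes of height one, so it is reflexive. Its degree is $2m\sum_s\dim\tau_s^-=mc(\tau)\dim\tau$. Parts 2) and 3) can be checked over each $\OO_s$. There they follow from the self-duality of $\tau$, from multiplication by $\delta^{-2m}$, and from $\dim\h_s^-=1$.

For 4), let $v\in(S\otimes\tau)^W$. Applying $1-s$ to $v$ through $S$ gives the same result as applying it through $\tau$. The coordinates of the result are anti-invariant under $s$, so they are divisible by $\alpha_s^{2m+1}$ as soon as they are divisible by $\alpha_s^{2m}$. Since $\kk[x_1,\dots,x_n]\cong S\otimes\kk[x_1+\dots+x_n]$, we get
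\[
\Hom_W(\tau,Q_m(n,\kk))\cong E_m(\tau)^W\otimes\kk[x_1+\dots+x_n].
\]
Now apply \eqref{eq:rho}.
\end{proof}

\section{Frobenius functors}\label{sec:frob}

Ren and Xu \cite{rx} produce quasi-invariants by taking $p$-th powers. For the arrangement of three lines, the resulting self-similarity and periodicity are studied in \cite{tu}; compare also the digit recursions of Han and Monsky \cite{hm}. In this section we turn this idea into a functor. The outcome resembles Steinberg's tensor product theorem.

Let $\Fr^*$ be base change along $f\mapsto f^p$. It is exact, multiplies degrees by $p$, and preserves reflexive modules. Let $M$ be reflexive and let $s\in\Sigma$. The free $\OO_s$-module $M\otimes\OO_s$ has a basis $e_i$ of homogeneous elements of $M$ with $se_i=\pm e_i$. For a digit $a$, put
\[
L_s^a(M)=\bigoplus_{se_i=e_i}\OO_s\Fr^*e_i\ \oplus\bigoplus_{se_i=-e_i}\alpha_s^{2a}\OO_s\Fr^*e_i .
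\]

\begin{lemma}
The lattice $L_s^a(M)$ does not depend on the eigenbasis. If $\phi:M\otimes\OO_s\to M'\otimes\OO_s$ is $\OO_s$-linear and commutes with $s$, then $\Fr^*\phi$ maps $L_s^a(M)$ into $L_s^a(M')$.
\end{lemma}

\begin{proof}
Write $\phi$ as a matrix in two eigenbases. An entry joining basis vectors of opposite signs is anti-invariant, so it is divisible by $\alpha_s$. The corresponding entry of $\Fr^*\phi$ is divisible by $\alpha_s^p$. Passing to the bases of the lattices multiplies this entry by $\alpha_s^{\pm2a}$ and leaves the other entries unchanged. Since $2|a|<p$, the matrix stays integral. Taking $\phi$ to be the identity gives the first claim.
\end{proof}

\begin{definition}
For a reflexive module $M$ and a digit $a$, put
\[
\T_aM=\big\{v\in(\Fr^*M)[\delta^{-1}]\ :\ v\in L_s^a(M)\text{ for all }s\in\Sigma\big\}.
\]
\end{definition}

By the lemma, $\T_a$ is an additive functor on reflexive modules. It satisfies $\T_a(M[d])=(\T_aM)[pd]$.

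\begin{proposition}\label{prop:factor}
For $m\in\Z$ and a digit $a$ we have $\T_aE_m(\tau)=E_{pm+a}(\tau)$. Hence, if $m$ has digits $a_0,\dots,a_r$, then
\[
E_m(\tau)=\T_{a_0}\T_{a_1}\cdots\T_{a_r}(\tau[0]).
\]
\end{proposition}

\begin{proof}
Since $\tau$ is defined over $\mathbb F_p$, we have $\Fr^*(S\otimes\tau)=S\otimes\tau$. Choose a basis of $\tau_s^+$ and a basis of $\tau_s^-$, and multiply the second by $\alpha_s^{2m}$. This gives an eigenbasis of $E_m(\tau)\otimes\OO_s$ with the same signs. So $L_s^a(E_m(\tau))=\OO_s\tau_s^+\oplus\alpha_s^{2pm+2a}\OO_s\tau_s^-$.
\end{proof}

The functors $\T_a$ are not exact, but on vector bundles they fail to be exact only at the origin.

\begin{lemma}\label{lem:exact}
Let $\T$ be a composite of functors $\T_a$.
\begin{enumerate}
\item Let $C$ be a bounded complex of reflexive modules that are locally free on $X$. If $C$ is exact on $X$, then so is $\T C$.
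\item Let $F\to M$ be a surjection of reflexive modules. If $M$ and $\T F$ are locally free on $X$, then so is $\T M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open sets $\operatorname{Spec}S_g$, for homogeneous $g\in S^W$ of positive degree, cover $X$. The definition of $\T_a$ makes sense for equivariant reflexive $S_g$-modules. It gives an additive functor that commutes with localization. An equivariant module that is projective over $S_g$ is projective over $S_g\rtimes W$, because $|W|$ is invertible. So $C_g$ is contractible, and $M_g$ is an equivariant direct summand of $F_g$. Additive functors preserve both properties.
\end{proof}

\section{Multiplicities with one digit}\label{sec:digit}

\subsection{The reflection representation}

Let $0<a<p/2$. Put
\[
P=\prod_{i=1}^n(z-x_i),\qquad P_i=\frac{P^a}{z-x_i},
\]
and let $f_i$ be the coefficient of $z^{p-1}$ in $P_i$. In characteristic $0$, the integrals of the $P_i$ between the points $x_j$ give the quasi-invariants of type $\h$ \cite{fv03,bm}. In characteristic $p$, the $f_i$ obstruct integration. They are the solutions of the KZ equations modulo $p$ found by Schechtman and Varchenko \cite{sv}. Since $a\sum P_i=(P^a)'$, we have $\sum f_i=0$.

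\begin{lemma}\label{lem:cartier}
Assume $p<na<2p$. Let $A$ be a commutative $\kk$-algebra, and let $x_1,\dots,x_n\in A$. Then all $f_i$ vanish in $A$ if and only if there is $\xi\in A$ such that $z^p-\xi$ divides every $P_i$. In particular, over $\bar\kk$ the common zeros of the $f_i$ are the points having more than $p/a$ equal coordinates.
\end{lemma}

\begin{proof}
If $P_i=(z^p-\xi)G$, then $\deg G=na-1-p<p-1$, so $f_i=0$.

Conversely, suppose that all $f_i$ vanish. Let $\mathcal C:A[z]\to A[z^p]$ be the $A[z^p]$-linear map sending $z^{p-1}$ to $1$ and $1,z,\dots,z^{p-2}$ to $0$. It kills derivatives, and $\mathcal C(P_i)=f_i=0$. We have
\[
z^{e+1}P_i=x_i^{e+1}P_i+(z^e+x_iz^{e-1}+\dots+x_i^e)P^a .
\]
So the ideal $\mathfrak b=(P_1,\dots,P_n)$ is spanned over $A[z^p]$ by the $P_i$ and the $z^eP^a$ with $0\leq e\leq p-2$. The same identity shows that $(z^{e+1}P^a)'$ equals $(e+1+na)z^eP^a$ plus an $A$-linear combination of the $P_i$ and the $z^{e'}P^a$ with $e'<e$. The coefficient $e+1+na$ vanishes only for $e=e_0:=2p-1-na$. By induction on $e$, every $\mathcal C(z^eP^a)$ is a multiple of $\mathcal C(z^{e_0}P^a)$.

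The polynomial $z^{e_0}P^a$ is monic of degree $2p-1$, so $\mathcal C(z^{e_0}P^a)=z^p-\xi$ for some $\xi\in A$. Thus $z^p-\xi$ divides $\mathcal C(G)$ for every $G\in\mathfrak b$. It then divides $G=\sum_{j=0}^{p-1}z^j\,\mathcal C(z^{p-1-j}G)$.

Over $\bar\kk$, the condition says that some root of $P$, of multiplicity $e$, satisfies $ea-1\geq p$.
\end{proof}

Identify $S\otimes\h$ with $\{g\in S^n:\sum g_i=0\}$. For $p<na<2p$ put $u=na-p$, and define
\[
f:\h[u]\to S,\quad g\mapsto\sum g_if_i,\qquad\qquad Z=\ker f .
\]
The image of $f$ is the ideal $(f_1,\dots,f_n)$.

\begin{proposition}\label{prop:refl}
Let $0<a<p/2$. If $na<p$, then $E_a(\h)\cong\h[na]$. If $p<na<2p$, then $E_a(\h)\cong(S\oplus Z)[p]$, and the summand $S[p]$ is generated by $(x_1^p,\dots,x_n^p)$.
\end{proposition}

\begin{proof}
Realize $E_a(\h)$ as the module of vectors $(v_i)\in S^n/S\cdot(1,\dots,1)$ with $v_i\equiv v_j\pmod{(x_i-x_j)^{2a}}$.

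Suppose $p<na<2p$. For $g\in Z$, the polynomial $G=\sum g_iP_i$ has degree at most $na-2$ in $z$ and has no $z^{p-1}$ term. So for each $b\in S$ there is a unique $H\in S[z]$ with $H'=G$, $\deg H<na$, constant term $0$, and $z^p$-coefficient $b$. Put
\[
\iota(b,g)=(H(x_1),\dots,H(x_n)).
\]

Fix $i\neq j$, put $w=z-x_j$ and $\alpha=x_i-x_j$, and write $H=\sum c_ew^e$. The polynomial $G$ lies in the ideal $(w,\alpha)^{2a-1}$. Since $2a<p$, it follows that $\alpha^{2a-e}$ divides $c_e$ for $1\leq e\leq2a$. Hence $\alpha^{2a}$ divides $H(x_i)-H(x_j)$, and $\iota$ maps $(S\oplus Z)[p]$ to $E_a(\h)$.

Suppose that all $H(x_i)$ have the same value $v$. Since $G$ is divisible by $(z-x_j)^{a-1}$, the polynomial $H-v$ is divisible by $(z-x_j)^a$ for every $j$, and hence by $P^a$. Its degree is less than $na$, so $H=v$. Thus $b=0$ and $g=0$, and $\iota$ is injective.

By Lemma \ref{lem:cartier}, at least three coordinates coincide at a zero of $f$, so $f$ is surjective in codimension one. Therefore $Z$ is reflexive of rank $\ell-1$, with $\det Z=\eps[\ell u]$. The source of $\iota$ has degree $\ell u+\ell p=\ell na$, and the degree criterion applies.

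If $na<p$, every $G$ has an antiderivative. The same argument, without $b$, gives an isomorphism $\h[na]\to E_a(\h)$.
\end{proof}

\subsection{Representations that are not hooks}

The next result is not needed for $S_4$. It refines the asymptotic computation of Felder and Veselov \cite{fv07}, who treat one standard tableau.

\begin{proposition}\label{prop:nonhook}
If $\tau$ is not a hook and $\ell|a|<p$, then $E_a(\tau)\cong\tau[ac(\tau)]$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic} we may assume $a>0$. Let $\lambda$ be the partition of $\eps\tau$. All its hook lengths are at most $\ell$. Let $W^\lambda$ be the complex Specht module, inside the permutation module with basis $e_V$ indexed by tabloids. Consider the KZ equations
\begin{equation}\label{eq:kz}
\partial_i\psi=a\sum_{j\neq i}\frac{(i\,j)+1}{x_i-x_j}\,\psi,\qquad\psi\text{ with values in }W^\lambda .
\end{equation}
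We use the following results of \cite[Section 3]{fv07}. The solutions are homogeneous polynomials of degree $ac(\tau)$, and they form a copy of $W^\lambda$. Each standard tableau $T$ gives a solution $\psi_T=\sum_V\psi_{T,V}e_V$ with $\psi_{T,V}\in\Z[x_1,\dots,x_n]$, defined as follows. To a box $b$ in row $r$ attach a chain of variables $y^b_0=x_{T(b)},y^b_1,\dots,y^b_{r-1}$. Let $Y_j$ be the set of all variables with subscript $j$. Then
\[
\psi_{T,V}=\sum_\pi\oint\Phi^a\prod_{y\notin Y_0}\frac{dy}{y-\pi(y)},\qquad
\Phi=\prod_{j\geq0}\Bigg(\prod_{\{y,y'\}\subset Y_j}(y-y')^2\prod_{y\in Y_j,\ y'\in Y_{j+1}}(y'-y)^{-1}\Bigg).
\]
The variable $y^b_j$ runs over a circle of radius $j\varepsilon$ about $x_{T(b)}$, and each integral is divided by $2\pi\sqrt{-1}$. The sum is over the systems of injections $\pi:Y_j\to Y_{j-1}$ for which, whenever $i$ is in row $r$ of $V$, exactly $r-1$ variables are carried to $x_i$ by positive iterates of $\pi$.

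Order monomials lexicographically with $x_n>\dots>x_1$. Let $\gamma_T(i)$ be the content of the box of $T$ containing $i$, and put $x^T=\prod_ix_i^{a(i-1+\gamma_T(i))}$. We claim that $x^T$ is the leading monomial of $\psi_T$, and that its coefficient in $\psi_{T,T}$ is prime to $p$.

Let $b$ be the box containing $n$, in row $r$. Let $\nu$ and $T'$ be the shape and the tableau obtained by removing it. Substitute $y^b_j=x_nw_j$, with $w_0=1$, and let $x_n\to\infty$. Up to sign, the leading term of $\Phi^a$ is
\[
x_n^{a(n-1+\gamma_T(n))}\,\Phi_\nu^a\,\prod_{j=1}^{r-1}w_j^{a(\nu_{j+1}-\nu_j)}(w_j-w_{j-1})^{-a},
\]
where $\Phi_\nu$ is the function $\Phi$ for the remaining variables. All factors $dy/(y-\pi(y))$ stay bounded. Such a factor tends to $0$ if $\pi(y)$ is in the chain of $b$ and $y$ is not. So in the integral for $\pi$, the coefficient of $x_n^{a(n-1+\gamma_T(n))}$ is either zero or a constant multiple of an integral of the same kind for $T'$, and no higher power of $x_n$ occurs. By induction on $n$, no monomial of $\psi_T$ exceeds $x^T$.

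If $V=T$, a term survives only if $\pi(y_j^b)=y^b_{j-1}$ for $1\leq j<r$. So the coefficient of $x_n^{a(n-1+\gamma_T(n))}$ in $\psi_{T,T}$ is $\pm\psi_{T',T'}$ times
\[
\oint\prod_{j=1}^{r-1}w_j^{a(\nu_{j+1}-\nu_j)}(w_j-w_{j-1})^{-a-1}dw_j=\prod_{j=1}^{r-1}\binom{-a(h_j-1)}{a}=\pm\prod_{j=1}^{r-1}\binom{ah_j-1}{a}.
\]
Here the residues are taken in the order $w_{r-1},\dots,w_1$, and $h_j=\lambda_j-\lambda_r+r-j+1$ is the hook length of the box $(j,\lambda_r)$. Since $h_j\geq2$ and $ah_j<p$, the product is prime to $p$. The claim follows by induction.

Let $v_T$ be the coefficient of $x^T$ in $\psi_T$; it is nonzero modulo $p$. Taking leading terms in \eqref{eq:kz} gives $\sum_{j<i}(j\,i)\,v_T=\gamma_T(i)v_T$. The sequences $\gamma_T$ are distinct modulo $p$, so the $v_T$ are linearly independent modulo $p$. Hence the reductions of the $\psi_T$ are linearly independent over $\kk(x_1,\dots,x_n)$.

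Finally, twist by $\eps$, so that $(i\,j)+1$ becomes $1-(i\,j)$ in \eqref{eq:kz}. The $p$-integral solutions form a $W$-stable lattice, whose reduction $\mathcal L$ is isomorphic to $\tau$. Evaluation of solutions gives an equivariant map $\tau^*\to\kk[x_1,\dots,x_n]\otimes\mathcal L^*$ of degree $ac(\tau)$ with nonzero determinant. Let $\psi$ be a solution in characteristic $0$ with $s\psi=-\psi$, and let $\alpha_s^e\psi_e$ be its leading term along $\alpha_s=0$. The equations give $e\psi_e=a(1-s)\psi_e$. If $e=0$, then $\psi_0$ is both fixed and negated by $s$, which is impossible. So $e=2a$. It follows that the determinant is a nonzero constant times a power of $\delta$, and that we obtain an injection $\tau[ac(\tau)]\to E_a(\tau)$. The degree criterion completes the proof.
\end{proof}

\section{Quasi-invariants for $S_4$}\label{sec:four}

In this section $n=4$, so every reflexive module is locally free on $X$. We first resolve $E_a(\tau)$ for all digits $a$. Put
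\[
y_1=x_1x_4+x_2x_3,\qquad y_2=x_2x_4+x_1x_3,\qquad y_3=x_3x_4+x_1x_2 .
\]
The group $S_4$ permutes the $y_i$ through $S_3$, and $U$ is the pullback of the reflection representation of $S_3$. We have $y_1-y_2=(x_1-x_2)(x_4-x_3)$, and similarly for the other differences.

\begin{lemma}\label{lem:U}
If $0\leq3a<p$, then $E_a(U)\cong U[6a]$. If $p/3<a<p/2$, then $E_a(U)\cong1[2p]\oplus\eps[12a-2p]$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:refl}, the module $E_a(\h)$ for $S_3$ is $\h[3a]$ in the first case and $1[p]\oplus\eps[6a-p]$ in the second. Substituting the differences of the $y_i$ into a basis doubles the degrees and gives elements of $E_a(U)$. Their determinant is a nonzero multiple of $\prod_{i<j}(y_i-y_j)^{2a}=\delta^{2a}$, so they form a basis.
\end{proof}

\begin{proposition}\label{prop:Z}
The module $Z$ has the free resolution
\begin{align*}
&0\to\eps[12a-3p]\to\eps\h[8a-2p]\to Z\to0&&\text{if }p/4<a<p/3,\\
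&0\to U[6a-p]\to\eps\h[8a-2p]\oplus1[p]\to Z\to0&&\text{if }p/3<a<p/2.
\end{align*}
\end{proposition}

\begin{proof}
Let $I$ be the image of $f$. In the first case $I$ vanishes only at the origin, by Lemma \ref{lem:cartier}. So the Koszul complex of $f$ is exact, and it gives the resolution.

In the second case $I$ vanishes on the four lines where three coordinates agree. Let $g_1,g_2,g_3\in S$ be the polynomials $f_i$ for $n=3$, evaluated at $y_1,y_2,y_3$, and let $J$ be the ideal they generate. By Lemma \ref{lem:cartier}, $J$ vanishes where $y_1=y_2=y_3$, that is, on the same four lines. Since $\sum g_i=0$, it is a complete intersection, with resolution
\[
0\to\eps[12a-4p]\xrightarrow{\ \theta\ }U[6a-2p]\xrightarrow{\ g\ }J\to0 .
\]

We claim that $I$ and $J$ agree on $X$. By symmetry, it suffices to check this in the local ring $\OO$ of a $\bar\kk$-point with $x_1=x_2=x_3\neq x_4$. There we have
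\[
y_i=\nu+\frac{\lambda}{x_i-x_4}\quad(i\leq3),\qquad\lambda=\prod_{i\leq3}(x_i-x_4)\in\OO^\times,\qquad\nu=x_4(x_1+x_2+x_3-x_4).
\]
Put $A=\OO/I\OO$. By Lemma \ref{lem:cartier}, all $P_i$ vanish in $B=A[z]/(z^p-\xi)$ for some $\xi\in A$. Over the residue field, $x_4$ is a root of $P_1$ of multiplicity $a<p$, so $\xi\equiv x_1^p$. Hence $z-x_4$ is a unit in $B$. Put $w=\nu+\lambda/(z-x_4)$. Then $w^p=\xi'$ for some $\xi'\in A$, and $w$ generates $B$, so $B=A[w]/(w^p-\xi')$. For $i\leq3$, the element $w-y_i$ is a unit multiple of $z-x_i$. Therefore the three polynomials $\prod_j(w-y_j)^a/(w-y_i)$ vanish in $B$, and Lemma \ref{lem:cartier} shows that $J$ vanishes in $A$.

Conversely, put $A=\OO/J\OO$. Those three polynomials vanish in some $B=A[w]/(w^p-\xi')$, with $\xi'\equiv y_1^p$ over the residue field. So $w-\nu$ is a unit in $B$. The substitution $z=x_4+\lambda/(w-\nu)$ presents $B$ as $A[z]/(z^p-\xi)$, and shows that $P_1,\dots,P_4$ vanish in $B$. Hence $I$ vanishes in $A$. This proves the claim.

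The ring $S/J$ is Cohen--Macaulay of dimension one, so $J$ is saturated. Thus $I\subset J$, and $J/I$ has finite length. Write $f=g\circ\phi$ with $\phi:\h[4a-p]\to U[6a-2p]$, and consider
\[
(\phi,\theta):\ F:=\h[4a-p]\oplus\eps[12a-4p]\longrightarrow G:=U[6a-2p].
\]
Its kernel is isomorphic to $Z$, and its cokernel is $J/I$. It is a $2\times4$ matrix whose maximal minors vanish only at the origin, so they generate an ideal of grade at least $3$. The Buchsbaum--Rim complex
\[
0\to G^*\otimes D\to F^*\otimes D\to F\to G,\qquad D=\det F\otimes\det G^*=\eps[12a-3p],
\]
is therefore exact \cite[Theorem A2.10]{eis}. Its two left terms form the stated resolution.
\end{proof}

Call a free module \emph{tame} if it is a direct sum of shifts of $1$, $\eps$ and $U$. Call a reflexive module \emph{tamely presented} if it has a free resolution $0\to F_1\to F_0$ with $F_1$ tame.

\begin{corollary}\label{cor:onedigit}
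Let $a$ be any digit and let $F$ be a free module. Then $\T_aF$ is tamely presented, and $[\T_aF]=\mu_a[F]$. If $F$ is tame, then $\T_aF$ is a tame free module.
\end{corollary}

\begin{proof}
We may take $F=\tau[0]$, so that $\T_aF=E_a(\tau)$. By Lemma \ref{lem:basic}, part 2), we may assume $a\geq0$. We have $E_a(1)=1[0]$ and $E_a(\eps)=\eps[12a]$, and Lemma \ref{lem:U} treats $U$.

If $4a<p$, then $E_a(\h)=\h[4a]$, and $E_a(\eps\h)=\eps\h[8a]$ because $\eps\h=\Lambda^2$. If $4a>p$, then Proposition \ref{prop:refl} and Lemma \ref{lem:basic}, part 3), give
\[
E_a(\h)\cong(S\oplus Z)[p],\qquad E_a(\eps\h)\cong(Z\oplus\det Z)[2p]=Z[2p]\oplus\eps[12a-p].
\]
By Proposition \ref{prop:Z}, these modules are tamely presented, and their classes are those in \eqref{eq:mu}.
\end{proof}

The relations thus involve only representations on which every $\T_a$ takes free values. This is what allows the computation to be iterated.

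\begin{proposition}\label{prop:iterate}
If $M$ is tamely presented, then so is $\T_aM$, and $[\T_aM]=\mu_a[M]$.
\end{proposition}

\begin{proof}
Let $0\to F_1\to F_0\to M\to0$ be a resolution with $F_1$ tame. By Lemma \ref{lem:exact}, the complex
\begin{equation}\label{eq:ses}
0\to\T_aF_1\to\T_aF_0\to\T_aM\to0
\end{equation}
is exact on $X$. In particular its first map is injective. The module $\T_aF_1$ is free, so it has depth $3$, and $\T_aF_0$ has depth at least $2$. So the cokernel $C$ of the first map has depth at least $2$, and
\[
C=\Gamma(X,C)=\Gamma(X,\T_aM)=\T_aM .
\]
Thus \eqref{eq:ses} is exact, and $[\T_aM]=\mu_a[F_0]-\mu_a[F_1]=\mu_a[M]$.

Let $0\to G_1\to G_0\to\T_aF_0\to0$ be a resolution with $G_1$ tame. Lifting $\T_aF_1\to\T_aF_0$ to $G_0$ gives a resolution $0\to G_1\oplus\T_aF_1\to G_0\to\T_aM\to0$, whose left term is tame.
\end{proof}

Propositions \ref{prop:factor} and \ref{prop:iterate} give $[E_m(\tau)]=\mu_{a_0}\cdots\mu_{a_r}(\tau)$. Together with Lemma \ref{lem:basic}, part 4), this proves Theorem \ref{thm:four}.

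\section{Quasi-invariants for $S_n$}\label{sec:n}

We return to arbitrary $n\geq3$ and assume that all digits satisfy $\ell|a_i|<p$. If $\tau$ is not a hook, then Propositions \ref{prop:factor} and \ref{prop:nonhook} give $E_m(\tau)\cong\tau[mc(\tau)]$. This is the first assertion of Theorem \ref{thm:n}.

For hooks, the argument of Proposition \ref{prop:iterate} is no longer available, since higher cohomology on $X$ can contribute. We therefore keep track of the whole minimal free resolution.

\begin{definition}
A complex $F$ is \textbf{admissible} if it lies in homological degrees $0,\dots,\ell-2$, its terms are finite direct sums of modules $\Lambda^i[d]$, and its differentials have entries in $\m$. A summand $\Lambda^i[d]$ of $F_k$ is called a \textbf{cell} $(i,d,k)$. We let $\mathrm B(F)\in\mathcal B$ be the sum of $t^d[i,k]$ over all cells.
\end{definition}

For a complex $C$ of modules, let $\Gamma'(C)$ be the truncation of $R\Gamma(X,C)$ to cohomological degrees at most $0$. It depends only on the restriction of $C$ to $X$. A reflexive module $M$ has $\Gamma'(M)=M$. If $F$ is a complex of free modules in homological degrees $0,\dots,\ell-2$, then its local cohomology at $\m$ lies in cohomological degrees at least $2$. Hence
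\begin{equation}\label{eq:trunc}
\Gamma'(F)\cong F .
\end{equation}
We write $\langle k\rangle$ for homological shift.

\subsection{One block}

Fix a block $b$ whose lowest digit $a$ is large and positive, with $q,u,\eta$ as in the introduction. Let $\T_b$ be the composite of the functors for its digits. Since $\ell a<p$, we have $0<u<a$, and so $\ell u<p$.

By Lemma \ref{lem:cartier}, $f$ vanishes only at the origin. Its Koszul complex $K$, with terms $K_e=\Lambda^e[eu]$, therefore resolves a module $L$ concentrated in degrees $0,\dots,\ell(u-1)<p$. This complex is an analogue of the resolution of the finite-dimensional representations of rational Cherednik algebras in \cite{beg}. Put
\[
Z^j=\ker(K_{j-1}\to K_{j-2}),
\]
so that $Z^0=Z^{\ell+1}=0$, $Z^1=S$ and $Z^2=Z$. These modules are reflexive and locally free on $X$. For $1\leq k\leq\ell-2$, the Koszul complex gives
\begin{equation}\label{eq:coh}
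H^k(X,Z^j)=L\ \text{ if }j=k+1,\qquad H^k(X,Z^j)=0\ \text{ otherwise.}
\end{equation}

\begin{lemma}\label{lem:block}
We have $\T_b(\Lambda^i[d])\cong(Z^i\oplus Z^{i+1})[q(d+\eta i)]$.
\end{lemma}

\begin{proof}
On $X$ we have $\Lambda^iZ=Z^{i+1}$. By Proposition \ref{prop:factor} and Lemma \ref{lem:basic}, part 3), it therefore suffices to show that $E_b(\h)\cong(S\oplus Z)[\eta q]$. For a single digit this is Proposition \ref{prop:refl}.

Otherwise $b=a-pb'$, where $b'$ is a shorter block with lowest digit $(p+1)/n$ and highest digit of sign $-\eta$. By induction $E_{b'}(\h)\cong(S\oplus\Omega)[-\eta q/p]$, where $\Omega$ is the kernel of a nonzero map $\h[1]\to S$. Dualizing gives $E_{-b'}(\h)\cong(S\oplus\Omega^*)[\eta q/p]$.

There is a complex $0\to S\to\h[-1]\to\Omega^*\to0$, exact on $X$, in which $1$ maps to a nonzero multiple of $(x_1,\dots,x_n)$. The functor $\T_a$ turns its first map into the inclusion of the summand $S$ of $E_a(\h)[-p]\cong S\oplus Z$. So $\T_a\Omega^*\cong Z$ by Lemma \ref{lem:exact}. Hence $E_b(\h)=\T_aE_{-b'}(\h)\cong(S\oplus Z)[\eta q]$.
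\end{proof}

Say that two cells $(i,d,k)$ and $(i',d',k')$ are \emph{resonant} if
\[
d-d'=k-k'=\eta(i'-i)>0 .
\]

\begin{lemma}\label{lem:cells}
Let $F$ be an admissible complex with no resonant cells. Then $\Gamma'(\T_bF)$ is isomorphic, in the derived category, to an admissible complex $G$ with $\mathrm B(G)=\beta_b\mathrm B(F)$.
\end{lemma}

\begin{proof}
First consider a single cell $(i,d,k)$. By Lemma \ref{lem:block} it gives two pieces $Z^j[q(d+\eta i)]\langle k\rangle$, with $j\in\{i,i+1\}$. To such a piece attach the integer $\kappa=j-1-k$. On $X$, the complex $Z^j\langle k\rangle$ is quasi-isomorphic to each of
\[
(K_\ell\to\dots\to K_j),\ \text{with $K_j$ in degree $k$},\qquad(K_{j-1}\to\dots\to K_0),\ \text{with $K_{j-1}$ in degree $k$}.
\]
The first complex is admissible if $\kappa\geq1$, and the second if $\kappa\leq0$. By \eqref{eq:trunc}, the admissible one is $\Gamma'(Z^j\langle k\rangle)$. Its cells are recorded by $Z_{j,k}$ in \eqref{eq:Z}, which proves the lemma for one cell. Note that $K_e$ lies in homological degree
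\begin{equation}\label{eq:pos}
e-\kappa-1\quad\text{if }\kappa\geq1,\qquad e-\kappa\quad\text{if }\kappa\leq0 .
\end{equation}

We proceed by induction on the number of cells. Let $C=(i,d,k)$ be a cell with $k$ maximal, and let $F'\subset F$ be the subcomplex formed by the other cells. If $k=0$, then $F=F'\oplus C$ and we are done, so assume $k\geq1$. The differential strictly lowers the degrees of generators. So the cells $(i',d',k')$ with
\begin{equation}\label{eq:below}
d-d'\geq k-k'\geq1
\end{equation}
form a subcomplex $F''\subset F'$, and the connecting morphism $C\to F'\langle1\rangle$ factors through $F''\langle1\rangle$.

Let $\kappa$ belong to a piece of $C$, and $\kappa'$ to a piece of a cell $(i',d',k')$ of $F''$. We claim that we cannot have both
\begin{equation}\label{eq:coincide}
d+\eta i=d'+\eta i'\qquad\text{and}\qquad\kappa'=\kappa+1 .
\end{equation}
Indeed, these equations give $i'-i=\eta(d-d')$ and $1=(j'-j)+(k-k')$, where $j'-j$ differs from $i'-i$ by at most $1$. If $\eta=1$, we get $(d-d')+(k-k')\leq2$. If $\eta=-1$, we get $d-d'\leq k-k'$. In both cases \eqref{eq:below} forces $d-d'=k-k'$, so the two cells are resonant. This proves the claim.

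Consider the connecting map $H^0(X,\T_bC)\to H^1(X,\T_bF'')$ on hypercohomology. Since $1\leq k\leq\ell-2$, equation \eqref{eq:coh} shows that the source consists of at most one copy of $L[q(d+\eta i)]$, coming from a piece with $\kappa=0$. Since $1\leq k'+1\leq\ell-2$, the target is filtered by subquotients of modules $L[q(d'+\eta i')]$, coming from pieces with $\kappa'=1$. As $L$ lies in degrees $0,\dots,p-1$, the claim shows that the source and the target have no degree in common. So the map is zero.

This map is the obstruction to lifting $\Gamma'(\T_bC)\to R\Gamma(X,\T_bF'')\langle1\rangle$ to $\Gamma'(\T_bF'')\langle1\rangle$. So a lift exists. By the five lemma we obtain an exact triangle
\[
\Gamma'(\T_bF')\to\Gamma'(\T_bF)\to\Gamma'(\T_bC)\to\Gamma'(\T_bF')\langle1\rangle
\]
whose last arrow factors through $\Gamma'(\T_bF'')\langle1\rangle$.

It remains to show that this arrow induces zero on $\Tor^S(-,\kk)$. By induction, the Tor groups of $\Gamma'(\T_bC)$ and $\Gamma'(\T_bF'')$ are given by the generators of the modules $K_e$ in their pieces. A nonzero map would send a generator of degree $q(d+\eta i)+eu$ to one of equal degree $q(d'+\eta i')+e'u$, in homological degree one less. Since $eu$ and $e'u$ lie between $0$ and $p-1$, this gives $d+\eta i=d'+\eta i'$ and $e=e'$. Then \eqref{eq:pos} gives $\kappa'=\kappa+1$, which contradicts the claim.

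Hence the Tor groups of $\Gamma'(\T_bF)$ are the direct sums of those of $\Gamma'(\T_bF')$ and $\Gamma'(\T_bC)$. Its minimal free resolution is the required complex $G$.
\end{proof}

\subsection{Several blocks}

\begin{proposition}\label{prop:resolution}
Let $m\in\Z$ have digits satisfying $\ell|a_j|<p$, and blocks $b_0,\dots,b_r$. Then $E_m(\Lambda^{i_0})$ is locally free on $X$, and its minimal free resolution is an admissible complex $G$ with
\[
\mathrm B(G)=\beta_{b_0}\cdots\beta_{b_r}[i_0,0].
\]
\end{proposition}

\begin{proof}
We induct on the number of blocks, starting from $E_0(\Lambda^{i_0})=\Lambda^{i_0}[0]$. The identity $\beta_{-b}=t^{-n\ell b}\omega\beta_b\omega$ holds for every block, and $\eps\Lambda^i=\Lambda^{\ell-i}$. So by Lemma \ref{lem:basic}, part 2), we may replace $m$ by $-m$ and assume $a_0\geq0$.

Write $m=qm'+b$ with $b=b_0$, and let $F$ be the minimal free resolution of $M=E_{m'}(\Lambda^{i_0})$. Then $E_m(\Lambda^{i_0})=\T_bM$. By Lemma \ref{lem:exact}, the map $\T_bF\to\T_bM$ is a quasi-isomorphism on $X$. Hence
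\[
E_m(\Lambda^{i_0})\cong\Gamma'(\T_bF).
\]
The module $\T_bF_0$ is locally free on $X$, by Proposition \ref{prop:refl} and Lemma \ref{lem:basic} if $b$ is small and by Lemma \ref{lem:block} otherwise. So the same is true of $\T_bM$.

If $b$ is a small digit, then $\T_b(\Lambda^i[d])=\Lambda^i[pd+inb]$. A nonzero constant component of the differential of $\T_bF$ would join two cells with the same $i$ and the same $d$, and $F$ has no such component. So $\T_bF$ is admissible, and \eqref{eq:trunc} finishes this case.

Otherwise Lemma \ref{lem:cells} applies, once we show that $F$ has no resonant cells. Suppose that $(i,d,k)$ and $(i',d',k')$ are resonant. Then $m'\neq0$; let $a'$ be its lowest digit. The formulas for the operators $\beta$ show that $d\equiv ina'$ and $d'\equiv i'na'\pmod p$. Since $0<|i-i'|<p$, resonance gives $na'\equiv-\eta\pmod p$. Also $n|a'|<3p/2$, so
\[
na'=-\eta(p+1)\qquad\text{or}\qquad na'=\eta(p-1).
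\]
In the first case $a'$ is linked to the highest digit of $b$, which contradicts the maximality of the block. In the second case $a'$ is small, and the two cells come from cells $(i,d_1,k)$ and $(i',d_1',k')$ for the multiplicity $(m'-a')/p$. The relation
\[
d-d'=p(d_1-d_1')-(p-1)(d-d')
\]
shows that these cells are resonant too. Now $n\mid p-1$, so $n\nmid p+1$, and the next digit must again fall under the second case. Continuing, we find resonant cells for the multiplicity $0$, whose resolution has only one cell. This is a contradiction.
\end{proof}

Proposition \ref{prop:resolution} and Lemma \ref{lem:basic}, part 4), complete the proof of Theorem \ref{thm:n}.

\begin{proof}[Proof of Corollary \ref{cor:closed}]
There are no links, since linked digits are large and have opposite signs. Call $[i,k]$ \emph{stable} if $k\leq i-2$ or $i=k=0$, and map $\mathcal B$ to $\mathcal R$ by $[i,k]\mapsto(-1)^k\Lambda^i$.

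Let $a$ be a large positive digit. If $k\leq i-2$, then $Z_{i,k}$ and $Z_{i+1,k}$ are both given by the first line of \eqref{eq:Z}. All their terms are stable, and the image of their sum in $\mathcal R$ telescopes to $(-1)^kt^{iu}\Lambda^i$. Also $\beta_a[0,0]=[0,0]$. So every digit $a$ of $m$ preserves the span of the stable symbols, and acts on its image in $\mathcal R$ by $t^d\Lambda^i\mapsto t^{pd+ina}\Lambda^i$. In particular, $N_{m,\Lambda^i}=t^{inm}R_{\Lambda^i}$ for $i\neq1$.

For $i=1$, the digits above $a_j$ only multiply $[1,0]$ by a power of $t$. The digit $a_j$ sends $[1,0]$ to $t^p\big([0,0]+\sum_{e\geq2}t^{eu}[e,e-2]\big)$, in which all symbols are stable. Applying the remaining digits gives
\[
[E_m(\h)]=t^{nm-v}\Big(1+\sum_{e=2}^\ell(-1)^et^{ev}\Lambda^e\Big)=t^{nm}\h+t^{nm-v}\sum_{e=0}^\ell(-1)^et^{ev}\Lambda^e .
\]
Hence $N_{m,\h}=t^{nm}R_\h+t^{nm-v}\prod_{i=1}^\ell(1-t^{v+i})$, and the corollary follows since $\dim\h=n-1$.
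\end{proof}

\end{document}
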